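# Exact location and structure of the localization transition in random networks with conserved degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Erdős–Rényi networks of $N$ vertices and link density $p$ whose degrees are frozen and whose triangles are coupled to a field $h$. For every $p$ we prove that the equilibrium ensemble has a first-order transition at $h_c\simeq\beta_c(p)/N$. The free energy lies between the maxima of one elementary function, taken over an integer and over a real number $q$ of vertex groups. The integer formula is shown to be exact across the transition for all sufficiently small fixed $p$, and on an open interval of densities for every $q\ge2$. When $1/p$ is a large integer, it is exact for all positive $hN$. At small $p$ the network breaks at once into equal near-cliques. Their number is $1/p$ rounded down if the fractional part of $1/p$ is below a threshold tending to $0.764\ldots$, and rounded up otherwise.

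---

Complex networks are often classified by their motifs, the small subgraphs that are over-represented relative to random networks with the same degrees [1,2]. This raises the question of which motif concentrations such networks can sustain, and at what entropic cost. When the degrees are free, a field favouring triangles only raises the link density, and the model is solved [3]. Conservation of degrees closes this route, so additional triangles require structure.

First-order clustering transitions at fixed degrees have been seen in simulations [4,5]. Tamm, Shkarin, Avetisov, Valba and Nechaev [5] attributed the transition in Erdős–Rényi (ER) networks to a non-convex entropy. They described it by a Landau theory with fitted coefficients, and observed the jump at $h\sim N^{-1/2}$. Later simulations indicated that the network decays into $\lfloor1/p\rfloor$ near-cliques [6].

Analytic work has concentrated on sparse networks. An approximate theory exists for bounded degrees [7]. For regular graphs of degree $o(N)$, the leading cost of a triangle excess and the appearance of near-cliques are known rigorously [8–10]. At fixed $p$, Dhara and Sen [11] reduced the question to a variational problem, whose solution they left open. In the model that fixes only the numbers of links and triangles, two equal groups are known to be optimal for a triangle deficit near $p=1/2$ [12,13]. This carries over to our setting by complementation. States with more equal groups were found there numerically [14].

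In this letter we determine the critical field and the ordered state at fixed $p$, with no ansatz and no fitted parameter. The basic idea is to bound the number of triangles by a convex functional of the link probabilities seen from one vertex. Convexity leaves only two values of these probabilities. This describes $q$ equal groups, except that $q$ need not be an integer. The remaining work is to restore integrality.

Fix $p\in(0,1)$ and graphical degrees with $\max_i|d_i/N-p|\to0$. This covers regular networks and, almost surely, the degrees of an ER network. A network with these degrees and $M_3$ triangles has weight $e^{hM_3}$. This is the ensemble of [5], since the total number of empty and full triads is conserved. We put
$$h=\beta/N,\qquad \beta\ge0,\qquad \phi=6M_3/N^3-p^3 .$$

A large network is described by a graphon, a symmetric function $W:[0,1]^2\to[0,1]$ considered up to relabelling. It is *$p$-regular* if $\int W(x,y)\,dy=p$ for almost all $x$. Write
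$$D(w\|r)=w\ln\frac wr+(1-w)\ln\frac{1-w}{1-r},\qquad I(w)=D(w\|p),$$
$$\mathcal I(W)=\iint I(W),\qquad t(W)=\operatorname{tr}W^3,\qquad \phi(W)=t(W)-p^3 .$$
We use Theorem 1.2 of [11]. At $h=0$ the network obeys a large deviation principle on the compact space of graphons with the cut metric. The speed is $N^2$, and the rate is $\mathcal I/2$ on $p$-regular graphons and infinite elsewhere. As $\phi$ is continuous, Varadhan's lemma gives
$$f(\beta)\equiv\lim_{N\to\infty}\frac2{N^2}\ln\big\langle e^{\beta N^2\phi/6}\big\rangle_{h=0}=\max_{W\ p\text{-regular}}F_\beta(W),\qquad F_\beta=\frac\beta3\phi-\mathcal I. \tag{1}$$
The equilibrium network concentrates near the maximizers.

A *balanced state* consists of $q$ equal groups, with link probability $a=p+(q-1)\lambda$ inside a group and $b=p-\lambda$ between groups. It has $\phi=(q-1)\lambda^3$, and its cost $\mathcal I$ is
$$J(q,\lambda)=\frac1qI(a)+\frac{q-1}qI(b).$$
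These expressions make sense for real $q>1$. With $0<\lambda\le\min\{p,(1-p)/(q-1)\}$, define
$$f_q(\beta)=\sup_\lambda\Big[\frac\beta3(q-1)\lambda^3-J(q,\lambda)\Big],\qquad \beta_q=\inf_\lambda\frac{3J(q,\lambda)}{(q-1)\lambda^3}. \tag{2}$$

**Theorem 1.** *For every $p\in(0,1)$ there is $\beta_c\in(0,\infty)$ such that $W\equiv p$ is the only maximizer for $\beta<\beta_c$, while every maximizer has $\phi\ge(6/\beta_c)^3$ for $\beta>\beta_c$. Moreover,*
$$\sup_{q=2,3,\dots}f_q\le f\le\sup_{q>1}f_q,\qquad \inf_{q>1}\beta_q\le\beta_c\le\inf_{q=2,3,\dots}\beta_q. \tag{3}$$

The bounds are close. At the two densities used in [5], they evaluate to
$$249.3<\beta_c(0.05)<249.7,\qquad 22.9<\beta_c(0.35)<23.7 .$$
Our main result closes the gap in (3).

**Theorem 2.** *There are $p_0,\varepsilon_0>0$ such that, in each case below, every non-constant maximizer is a balanced state, and therefore*
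$$f(\beta)=\max_{q=2,3,\dots}f_q(\beta),\qquad \beta_c=\min_{q=2,3,\dots}\beta_q. \tag{4}$$

*(a) $p<p_0$ and $\beta\le(1+\varepsilon_0)\beta_c$.*

*(b) $p<p_0$, $1/p$ is an integer, and $\beta\ge0$ is arbitrary.*

*(c) $(p,\beta)$ lies in a neighbourhood of $(p_q,\beta_c(p_q))$, where such a density $p_q$ exists for every integer $q\ge2$. Here the ordered state has exactly $q$ groups.*

Equation (4) is exact at each of these fixed densities. It can also be expanded for $p\to0$. Let $S(w)=-w\ln w-(1-w)\ln(1-w)$. Then
$$\beta_c=\frac{3S(p)}{p^2(1-p)}-3\max_{q\in\mathbb Z}g(1/p-q)+o(1), \tag{5}$$
$$g(j)=\sqrt{j^2+4e^{-3}}+\frac j2-j\operatorname{arsinh}\frac{e^{3/2}j}2 .$$
The leading behaviour $3p^{-1}\ln(1/p)$ is what the sparse results [8–10] suggest. The number of groups is decided only by the bounded second term.

Write $1/p=k+\theta$ with $k$ an integer and $\theta\in[0,1)$ fixed. Let $\theta_*=0.764\ldots$ solve $g(\theta)=g(\theta-1)$. For large $k$, the transition produces $k$ groups if $\theta<\theta_*$ and $k+1$ groups if $\theta>\theta_*$. Thus, at the transition, the rule $\lfloor1/p\rfloor$ of [6] holds in the first range and fails in the second. For $2/3<\theta<\theta_*$, the number of groups changes from $k$ to $k+1$ slightly above $\beta_c$.

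Two consequences bear on the interpretation of the simulations. First, the cost of a fixed triangle excess is of order $N^2$, and it obeys $\mathcal I\ge2|\phi|^{2/3}$. On this scale the random state sits in a cusp of the entropy. The non-convexity postulated in [5] therefore holds at every $p$, although no power series in $\phi$ describes it.

Second, the cusp is a dynamical trap. Fix any $\beta>0$ and start the Metropolis rewiring from a uniformly random network with the given degrees. With probability tending to one, $\phi$ stays below $(3/\beta)^3$ for $\exp(4/h^2)$ steps. Runs of polynomial length therefore overshoot $h_c$ by a factor diverging with $N$. The exponent $1/2$ measured in [5] is not the equilibrium exponent.

To summarize, the localization transition is of first order at every density and occurs at $h\sim1/N$. In the ranges of Theorem 2 it leads directly from the random network to equal groups. No equilibrium state there mixes cliques with a random remainder.

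How far does (4) extend? Our proofs give no numerical values for $p_0$, $\varepsilon_0$ or the neighbourhoods in (c). We expect the formula for $\beta_c$ to hold at all densities, but outside these ranges we have proved only (3).

Some restriction on the field in (a) is necessary. For $k\ge2$ and $0<\theta<1$, take $k-1$ cliques of size $p$ and two cliques of size $(1+\theta)p/2$. Join the last two with density $(1-\theta)/(1+\theta)$. This is the complement of a construction of Lo [15], and it has $t=(k+\theta^3)p^3$. Balanced states have $t\le p^3\max\{k,\,1+(k-1+\theta)^3/k^2\}$, which is strictly smaller by convexity. They therefore lose in very strong fields.

## Supplementary materials

### A. Discontinuity of the transition and lifetime of the random state

For $p$-regular $W$, the kernel $U=W-p$ annihilates constants, so $\phi=\operatorname{tr}U^3$ and $|\phi|\le\|U\|_2^3$. Since $I(w)\ge2(w-p)^2$,
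$$\mathcal I(W)\ge2|\phi(W)|^{2/3}. \tag{6}$$
This spectral argument was used for triangle deficits in [12].

Put $\beta_c=\inf\{3\mathcal I/\phi:\phi>0\}$. It is positive by (6), and finite because balanced states exist. Below $\beta_c$, only $W\equiv p$ has $F_\beta\ge0$. Above $\beta_c$ we have $f>0$.

By (6), a non-constant maximizer has $\phi\ge(6/\beta)^3$. Letting $\beta\downarrow\beta_c$, compactness and upper semicontinuity give a non-constant maximizer at $\beta_c$ itself. If $W,W'$ are maximizers at $\beta<\beta'$, adding their optimality inequalities gives $\phi(W)\le\phi(W')$. This proves the first assertion of Theorem 1.

For the dynamics, put $\phi_0=(3/\beta)^3$ and fix a small $\eta>0$. Initially $|\phi|\le\eta$ with probability tending to one. A step changes $\phi$ by $O(N^{-2})$, so the first passage above $\phi_0$ lands in $[\phi_0,\phi_0+\eta]$.

The weight $e^{\beta N^2\phi/6}$ is stationary. Hence the probability of starting with $|\phi|\le\eta$ and lying in this interval at a given step is at most
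$$e^{\beta N^2\eta/6}\big\langle e^{\beta N^2\phi/6}\,\mathbf 1\{\phi_0\le\phi\le\phi_0+\eta\}\big\rangle_{h=0}\le\exp\Big[N^2\Big(-\frac9{2\beta^2}+\frac{\beta\eta}3+o(1)\Big)\Big].$$
The last bound uses (6) and the large deviation principle. A union bound over $e^{4N^2/\beta^2}$ steps proves the lifetime estimate.

### B. Upper bound with a non-integer number of groups

Let $V_s=(W-s)_+$. Integrating $-\frac d{ds}t(V_s)$ gives
$$t(W)=3\int_0^1ds\iiint V_s(x,y)V_s(x,z)\,\mathbf 1\{W(y,z)>s\}.$$
Let $\rho_x$ be the law of $w=W(x,y)$ for uniform $y$. It has mean $p$. For any law $\rho$ on $[0,1]$, set
$$\Gamma_\rho(s)=\langle(w-s)_+\rangle_\rho,\qquad \Phi(\rho)=3\int_0^1\Gamma_\rho^2\,ds,\qquad G(\rho)=\frac\beta3[\Phi(\rho)-p^3]-\langle I\rangle_\rho .$$
Then
$$t(W)=\int\Phi(\rho_x)\,dx-\Delta,\qquad F_\beta(W)=\int G(\rho_x)\,dx-\frac\beta3\Delta, \tag{7}$$
where
$$\Delta=3\int_0^1ds\iiint V_s(x,y)V_s(x,z)\,\mathbf 1\{W(y,z)\le s\}\ge0 .$$
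For $0$–$1$ graphons this is the count of open and closed triads behind Goodman's bound [16].

We use the classical fact that a law with mean $p$ is a mixture $\int\nu\,d\pi(\nu)$ of laws with mean $p$ and at most two atoms. To construct it, keep any atom at $p$ and draw pairs $b<p<a$ with weight proportional to $(a-b)\,d\rho(a)\,d\rho(b)$. Since $\Gamma_\rho$ is linear in $\rho$,
$$G(\rho)=\int\big[G(\nu)-\beta\|\Gamma_\nu-\Gamma_\rho\|_2^2\big]\,d\pi(\nu). \tag{8}$$

If $\nu$ has mass $1/q$ at $a=p+(q-1)\lambda$ and the rest at $b=p-\lambda$, direct integration gives $\Phi(\nu)=p^3+(q-1)\lambda^3$. So $G(\nu)$ is the bracket in (2), and (7)–(8) give $f\le\sup_{q>1}f_q$. Balanced states give the opposite bound with integer $q$. The bounds on $\beta_c$ follow, which completes Theorem 1.

The lower bound on $\beta_c$ is a convex problem. The ratio $R=J/[(q-1)\lambda^3]$ is the second divided difference of $I$ at $b,p,a$, divided by $p-b$. Thus
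$$R(a,b)=\frac1{p-b}\iint_{u,v\ge0,\ u+v\le1}I''\big(p+u(a-p)+v(b-p)\big)\,du\,dv .$$
Both $I''(w)=1/[w(1-w)]$ and $1/(p-b)$ are strictly log-convex. Hence $R$ is strictly convex on $[p,1]\times[0,p)$, with positive definite Hessian in the interior. It diverges as $b\to p$, so its minimizer is unique and continuous in $p$. The minimizer has $b>0$ and $a<1$, because $I'$ diverges at $0$ and $1$.

For $p=0.05$ and $p=0.35$, the minimizers are near $(0.9814,\,0.000275)$ and $(0.857,\,0.008)$. The upper bounds quoted in the main text use $(q,b)=(20,\,0.0005)$ and $(2,\,0.009)$.

Let $q(p)=1+(a-p)/(p-b)$ at the minimizer.

- As $p\to1$, the bounds $2/(p-b)\le R\le R(p,0)=I(0)/p^3$ give $q(p)\to1$.
- As $p\to0$, the bounds $1/(2ap)\le R\le R(1,0)=S(p)/[p^2(1-p)]$ give $q(p)\to\infty$.

So for each integer $q\ge2$ there is a density $p_q$ with $q(p_q)=q$. At $p_q$ the two bounds on $\beta_c$ coincide. They also show that $\beta_c$ is continuous there.

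### C. Transition into $q$ groups for every integer $q$

We prove Theorem 2(c). Fix $q$, let $(p,\beta)\to(p_q,\beta_c(p_q))$, and take non-constant maximizers $W$. It suffices to show that they are eventually balanced. Constants in this section may depend on $q$.

At the limit point, the bracket in (2) equals $(q-1)\lambda^3(\min R-R)$. It therefore has a non-degenerate maximum at the minimizer of $R$.

For nearby $(p,\beta)$, keep $q$ fixed and maximize locally in $\lambda$. This gives a balanced state with probabilities $a,b$ and value $F_*\to0$. For a law $\nu$, put
$$d_\nu=\nu\{w>p\},\qquad \epsilon_\nu=\big\langle\operatorname{dist}(w,\{a,b\})^2\big\rangle_\nu .$$
By Taylor's formula, two-point laws in a fixed neighbourhood of the optimal one satisfy
$$G(\nu)\le F_*+\kappa\,(d_\nu-1/q)-c_1\epsilon_\nu, \tag{9}$$
with $\kappa\to0$ and a fixed $c_1>0$. All laws with mean $p$ satisfy $G\le o(1)$.

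Now let $\rho$ have mean $p$ and $\epsilon_\rho\le\epsilon_1$, where $\epsilon_1$ is a small constant. Components $\nu$ outside the neighbourhood have $\|\Gamma_\nu-\Gamma_\rho\|_2$ bounded below. After decreasing $c_1$, the bracket in (8) is therefore bounded by the right side of (9) for every component. That side is linear in $\nu$, so (9) holds for $\rho$.

Write $d(x)$ and $\epsilon(x)$ for the values at $\rho_x$, and let $\bar\epsilon=\int\epsilon$. We claim that $\bar\epsilon\to0$. At the limit point, (8) shows that $G$ vanishes only at the point mass at $p$ and at the optimal two-point law. Since $\int G(\rho_x)\,dx\ge0$, compactness shows that all but $o(1)$ of the rows approach one of these two laws.

A value $W(x,y)$ cannot be close both to $p$ and to $\{a,b\}$. By symmetry of $W$, one of the two types of rows thus has measure $o(1)$. The bound $\phi\ge(6/\beta)^3$ shows that it is the first type, which proves the claim.

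The set $E=\{\epsilon>\epsilon_1\}$ now has measure $o(1)$. Symmetry gives $\int_E\epsilon\le|E|^2+\int_{E^c}\epsilon$, and hence
$$\epsilon_1|E|\le\int_E\epsilon\le2\int_{E^c}\epsilon .$$
Using (9) outside $E$ and $G\le o(1)$ on $E$, we obtain from (7)
$$F_\beta(W)\le F_*+\kappa\mu-c_2(\bar\epsilon+\Delta),\qquad \mu=\int d-\frac1q, \tag{10}$$
with a fixed $c_2>0$.

It remains to bound $\mu$, and here integrality enters. Let $K=\mathbf 1\{W>p\}$, whose degree function is $d$. The density of its open triads is
$$P=\iiint K(x,y)K(x,z)[1-K(y,z)]. \tag{11}$$
Regularity of $W$ gives $(d(x)-1/q)^2\le C\epsilon(x)$. An open triad whose two links have $W\ge(p+a)/2$ contributes at least $(a-p)^3/8$ to $\Delta$. The other links of $K$ have measure $O(\bar\epsilon)$. Therefore $P=O(\bar\epsilon+\Delta)$.

The operator square of $K$ satisfies $\iint|K^2(x,y)-d(x)K(x,y)|=2P$. The eigenvalues $\omega_i$ of $qK$ consequently obey
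$$\sum_i\omega_i^2(1-\omega_i)^2=q^4\|K^2-K/q\|_2^2=O(\bar\epsilon+\Delta).$$
For real $\omega$ one has $|3\omega^2-2\omega^3-\mathbf 1\{\omega>1/2\}|\le8\omega^2(1-\omega)^2$. Hence
$$\sum_i(3\omega_i^2-2\omega_i^3)=3q^2\!\int d-2q^3\Big(\int d^2-P\Big)=q-q^2\mu+O(\bar\epsilon+\Delta)$$
lies within $O(\bar\epsilon+\Delta)$ of an integer. As $\mu\to0$, it follows that $\mu=O(\bar\epsilon+\Delta)$.

Since $\kappa\to0$ and $F_\beta(W)\ge F_*$, inequality (10) forces $\bar\epsilon=\Delta=0$. Then $W=b+(a-b)K$, $d\equiv1/q$ and $K^2=K/q$. Almost any two neighbourhoods in $K$ therefore coincide or are disjoint, so $W$ is balanced with $q$ groups.

### D. Absence of mixed states at small $p$

Sections D–F prove Theorem 2(a,b). Take any sequence $p\to0$, $\beta\ge\beta_c$, along which either $\beta/\beta_c\to1$ or $1/p$ is an integer. It suffices to show that non-constant maximizers $W$ are eventually balanced. Constants are absolute, and error terms are uniform over vertices and groups. Put
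$$\Lambda=\ln\frac1p,\qquad L=\frac{\beta p}3,\qquad L_0=\frac{S(p)}{p(1-p)}=\Lambda+1+o(1),\qquad \beta_0=\frac{3L_0}p .$$

We first estimate $G$ at $\beta=\beta_0$. One has $\Phi(\rho)=\iint\psi\,d\rho\,d\rho$, where
$$\psi(u,v)=\tfrac12uv(u+v)-\tfrac12\min(u,v)(u-v)^2 .$$
Let $\zeta=\langle w(1-w)\rangle_\rho$. The inequalities $u^2v^2\le\psi\le\frac12uv[u+v-(u-v)^2]$ give, for laws with mean $p$,
$$(p-\zeta)^2\le\Phi\le p^2-p\langle w(1-w)(2-w)\rangle+\zeta^2\le p^2-p\zeta. \tag{12}$$

*Rows with $\zeta>p/10$.* Let $\Gamma_0(s)=(p-s)_+$, so that $\Gamma_0\le\Gamma_\rho\le p$. Taylor's formula gives
$$\langle I\rangle=\int_0^1\frac{\Gamma_\rho-\Gamma_0}{s(1-s)}\,ds .$$
Split $\Phi-p^3=3\int(\Gamma_\rho^2-\Gamma_0^2)$ at $s_0=\Lambda^{-2}$. The part below $s_0$ is at most $6ps_0\langle I\rangle$.

The part above $s_0$ is $\Phi$ of the law of $(w-s_0)_+$. Since $\psi\le\frac12uv(u+v)$, it is at most $\Gamma_\rho(s_0)\langle w^2\rangle\le0.9\,p\,\Gamma_\rho(s_0)$. Also $\langle I\rangle\ge\Gamma_\rho(s_0)\ln(s_0/p)$. Together these give
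$$\frac{L_0}p(\Phi-p^3)\le(0.9+o(1))\langle I\rangle,\qquad G\le-\frac{\langle I\rangle}{20}. \tag{13}$$

*Rows with $\zeta\le p/10$.* At $\beta_0$ we have $G=\langle S\rangle+(L_0/p)(\Phi-p^2)$. Using (12) and $S(w)\le w(1-w)\{2-\ln[w(1-w)]\}$, we get
$$G\le\langle w(1-w)\gamma(w)\rangle+L_0\zeta^2/p,\qquad \gamma(w)=2-\ln[w(1-w)]-L_0(2-w).$$
Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_2$ comes from the intermediate values $p^{3/2}\le w\le1-p^{1/2}$. Then $\zeta_1\le3p^{3/2}$, and $\zeta^2\le\zeta_1^2+2\zeta\zeta_2$ gives $L_0\zeta^2/p\le\zeta_1+L_0\zeta_2/5$. There are three ranges of $w$.

- For intermediate $w$, $\gamma\le-\Lambda/2+O(1)$. To see this, treat $w\le p^{1/2}$ and $w>p^{1/2}$ separately.
- For $w<p^{3/2}$, $\gamma+2\le\ln(Cp^2/w)$, so $w(1-w)(\gamma+2)\le Cp^2$.
- For $w>1-p^{1/2}$, $\gamma+2\le\ln[Cp/(1-w)]$, so $w(1-w)(\gamma+2)\le Cp$. These values have probability at most $2p$.

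Therefore
$$G\le Cp^2-\zeta_1-\Lambda\zeta_2/4. \tag{14}$$

Let $B=\{x:\zeta(x)\le p/10\}$, $\alpha=|B|$ and $I_x=\langle I\rangle_{\rho_x}$. By (7), (13) and (14), every $p$-regular graphon satisfies
$$F_{\beta_0}(W)\le C\alpha p^2-\Sigma,\qquad \Sigma=\int_B\Big(\zeta_1+\frac\Lambda4\zeta_2\Big)+\frac1{20}\int_{B^c}I_x+\frac\Lambda p\Delta. \tag{15}$$

For comparison, let $W_{\rm tr}$ be the balanced state with $q=\lfloor1/p\rfloor$ and $b=0$. It has $t=p^2-\theta p^3$ and
$$F_{\beta_0}(W_{\rm tr})=S(\theta p)/q-L_0\theta p^2\ge-2p^2 .$$
Hence $\beta_c\le\beta_0+7$.

*Maximizers at $\beta_c$.* Here $F_{\beta_0}=(\beta_0-\beta_c)\phi/3\ge-3\phi$. By (12) and (13),
$$\phi\le\alpha p^2+\frac p\Lambda\int_{B^c}I_x .$$
So (15) gives $\Sigma=O(\alpha p^2)$. In particular $\alpha>0$, since $W$ is not constant.

For all $w$ one has $w(1-w)+I(w)\ge p/10$. Use the first term on $[p/2,1/2]$ and the second elsewhere. Integrating over $B\times B^c$ gives $\alpha(1-\alpha)p=O(\Sigma)$, and therefore $1-\alpha=O(p)$.

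It follows that $\int\zeta=O(p^2)$. By (7) and (12), $t\ge p^2-O(p^3)$. Then (15) also gives $\beta_c=\beta_0+O(1)$.

*Maximizers at $\beta\ge\beta_c$.* Monotonicity of $\phi$ in $\beta$, together with (12), yields
$$p\int\zeta\le p^2-t(W)=O(p^3),\qquad 1-\alpha=O(p). \tag{16}$$
Optimality of $W$ implies
$$F_{\beta_0}(W)\ge F_{\beta_0}(W_{\rm tr})+\tfrac13(\beta-\beta_0)[t(W_{\rm tr})-t(W)].$$
If $\beta/\beta_0\to1$, the last term is $o(\Lambda p^2)$. If $1/p$ is an integer and $\beta\ge\beta_0$, it is at least $(L-L_0)\int\zeta\ge0$. So (15) gives
$$\Sigma=o(\Lambda p^2),\qquad\text{and}\qquad \int\zeta=o(p^2)\ \text{ if }\beta\ge2\beta_0. \tag{17}$$

Finally we improve the bound on $1-\alpha$. Split the degree $p$ of a vertex $x\notin B$ into three parts.

- Values $W<p^{3/2}$, and values $W\le p^{1/2}$ with $y\notin B$, contribute $O(p^{3/2})$.
- Values $W>p^{1/2}$ contribute at most $3I_x/\Lambda$.
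- The remaining values are intermediate, at most $p^{1/2}$, and have $y\in B$.

Integrating over $x\notin B$ gives
$$(1-\alpha)\,p\,(1-o(1))\le\frac3\Lambda\int_{B^c}I_x+2\int_B\zeta_2=o(p^2).$$
Since $\zeta\le p$ on every row, we conclude that
$$\int_0^1\zeta_2=o(p^2),\qquad \Delta=o(p^3). \tag{18}$$

### E. Decomposition of the network into groups

Let $K=\mathbf 1\{W>1/2\}$, with degrees $d(x)\le2p$. By (18),
$$\|W-K\|_1\le2\int\zeta,\qquad \|W-K\|_2^2\le\int(\zeta_2+2p^{1/2}\zeta_1)=o(p^2).$$
Also $|d(x)-p|\le6p^{3/2}+2\zeta_2(x)$.

Define $P$ by (11). An open triad whose two links have $W\ge2/3$ contributes at least $6^{-3}$ to $\Delta$. The other open triads have measure at most $36p\|W-K\|_2^2$. Hence $P=o(p^3)$.

Put $r(x,y)=\|K(x,\cdot)-K(y,\cdot)\|_1$ and $\bar r(x)=\int K(x,y)r(x,y)\,dy$, so that $\int\bar r=2P$. By Markov's inequality, all vertices outside a set of measure $o(p)$ have $d=p+o(p)$ and $\bar r=o(p^2)$. Call these vertices good.

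The common neighbours of good vertices $x,y$ have measure $p-r/2+o(p)$. Integrating the triangle inequality over them gives
$$r\,[p-r/2+o(p)]\le\bar r(x)+\bar r(y)=o(p^2).$$
So either $r=o(p)$ or $r=2p+o(p)$. Thus $r<p$ is an equivalence relation on good vertices.

All but $o(p)$ of the neighbours of a good vertex $x$ belong to its class. Conversely, each member of the class has $p-o(p)$ neighbours among the good neighbours of $x$, whose total degree is $p^2+o(p^2)$. Every class therefore has measure $p+o(p)$.

Links between classes, and missing links inside classes, each have measure at most $2P/p=o(p^2)$. Add the remaining vertices to one class. The indicator that two vertices share a class then differs from $K$ on a set of measure $o(p^2)$.

Next, simultaneously move each vertex $x$ to a class $A$ maximizing $\int_AW(x,y)\,dy$, leaving it in place in case of a tie with its own class. A vertex that moves had weight at most $p/2$ in its own class. Its row was thus at squared $L^2$ distance at least $p/5$ from the class indicator. So only a measure $o(p)$ of vertices moves.

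We obtain groups $A_1,\dots,A_q$ of sizes $s_i$. From now on $K$ denotes the indicator of $\bigcup_iA_i\times A_i$. We have
$$s_i=p+o(p),\qquad \|W-K\|_2=o(p), \tag{19}$$
$$\int_{A_j}W(x,y)\,dy\le\int_{A_i}W(x,y)\,dy+o(p)\qquad\text{for }x\in A_i\text{ and all }j. \tag{20}$$
Let $s(x)$ be the size of the group of $x$. Since $q=\int dx/s(x)$,
$$|q-1/p|\le2p^{-2}\|W-K\|_1\le4p^{-2}\int\zeta+o(1).$$
By (16) and (17), $q=1/p+O(1)$, and $q=1/p$ if $\beta\ge2\beta_0$.

### F. Rigidity of the balanced state

We now show that this approximate structure is exact. Choose a balanced state with the same $q$ that satisfies the stationarity condition
$$\ell\equiv\ln\frac{a(1-b)}{b(1-a)}=\frac{\beta c^2}q,\qquad c=a-b,\quad a=qp-(q-1)b. \tag{21}$$
The left side diverges at the smallest admissible $b$, which is $O(p^2)$. At $b=p^{7/4}$ it equals $\frac52\Lambda+o(1)$, while the right side is $(3+o(1))L\ge(3-o(1))\Lambda$. So there is a solution with $b<p^{7/4}$ and $1-a<2p^{3/4}$. It satisfies
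$$1-a\le e^{-L/4},\qquad b\le pe^{-L/4},\qquad \ln\frac p{b(1-a)}\ge(2-o(1))L. \tag{22}$$
The last bound follows from (21). The first two are immediate for $\beta\le2\beta_0$. For larger $\beta$ they follow from the last one, because then $1-a=(1-p)b/p$. Let $F_*$ be the value of $F_\beta$ at this state.

Define
$$W_0=b+cK,\qquad \delta=W-W_0,\qquad v_i=s_i-1/q,\qquad \sigma=\sum_iv_i^2,$$
$$u_j(x)=\int_{A_j}\delta(x,y)\,dy,\qquad \mathcal K=\iint D(W\|W_0).$$
For $x\in A_i$, abbreviate $u=u_i(x)$ and $v=v_i$. By (19), $\|\delta\|_2=o(p)$ and $v=o(p)$. Regularity of $W$ gives $\sum_ju_j=-cv$, and so $\iint\delta=-c\sigma$.

Expanding around $W_0$ gives the exact identities
$$\mathcal I(W)=J+\sigma D(a\|b)+\ell\int u+\mathcal K,$$
$$t(cK+\delta)=c^3\Big(\frac1{q^2}+\frac{3\sigma}q+\sum_iv_i^3\Big)+3c^2\!\int su+3c\int\sum_ju_j^2+\operatorname{tr}\delta^3 .$$
Also $\phi(W)=t(cK+\delta)-(c/q)^3$. By (21), the terms proportional to $\int u$ cancel in $F_\beta$. Using $\sigma/q+\frac13\sum_iv_i^3\le2\int v^2$, we find
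$$F_\beta(W)-F_*\le\beta\int Q+\frac\beta3\|\delta\|_2^3-\mathcal K,\qquad Q=2v^2+|uv|+\sum_ju_j^2. \tag{23}$$

We bound the positive terms by means of
$$D(w\|r)\ge\tau(w-r)-r(e^\tau-1-\tau),\qquad\tau\in\mathbb R. \tag{24}$$
This follows from $D(w\|r)\ge\tau w-\ln(1-r+re^\tau)$. We apply it to $(w,r)=(W,b)$ between groups and to $(1-W,1-a)$ inside groups.

*The cubic term.* Taking $\tau=L(w-r)/8$ and using (22) gives $\mathcal K\ge L\|\delta\|_2^2/9$. Hence $\beta\|\delta\|_2^3=o(\mathcal K)$.

Let $E=\{x:|u|>\eta p\}$, so that $|E|\le2\|\delta\|_2^2/(\eta^2p)$. Choose $\eta\to0$ so slowly that $|E|$, $\max_i|v_i|$, $b$, $p(1-a)$ and $p/L$ are all $o(\eta p)$.

*Vertices outside $E$.* Let $x\in A_i\setminus E$. The negative parts of the $u_j$ with $j\ne i$ sum to at most $b$, so $\sum_j|u_j|=o(p)$.

Let $A$ be one of the groups or the set $A_i^c$, and write $\int_A(w-r)\,dy=pY$. Then $Y=o(1)$ and $r|A|\le2pe^{-L/4}$. For any fixed $T>0$, integrating (24) with $\tau=TLY$ gives
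$$\int_AD(W\|W_0)\,dy\ge(1-o(1))\,TLpY^2 .$$
Since $T$ is arbitrary, $\beta(\int_A\delta\,dy)^2=o(\int_AD\,dy)$. Summing over these sets and using $cv=-u-\int_{A_i^c}\delta\,dy$, we obtain $\beta\int_{E^c}Q=o(\mathcal K)$.

*Vertices in $E$.* Let $x\in A_i\cap E$. Since $u\le(1-a)s_i$, we have $u=-\xi p$ with $\eta<\xi\le1+o(1)$. Then $\sum_{j\ne i}|u_j|=(1+o(1))\xi p$. By (20), each of these $|u_j|$ is at most $(1-\xi)p+o(p)$. Therefore
$$\beta Q\le\beta p^2[\xi^2+\xi(1-\xi)+o(\xi)]=(3+o(1))L\xi p .$$

Integrate (24) over $A_i\setminus E$ with $\tau=-\ln(1-a)$, and over $A_i^c\setminus E$ with $\tau=\ln(p/b)$. On both sets $\int(w-r)\,dy=(1+o(1))\xi p$. By (22),
$$\int_{E^c}D(W\|W_0)\,dy\ge(1-o(1))\,\xi p\ln\frac p{b(1-a)}-3p\ge(2-o(1))L\xi p .$$
The sets $E\times E^c$ and $E^c\times E$ contribute equally to $\mathcal K$. Hence $\beta\int_EQ\le(\frac34+o(1))\mathcal K$.

Substitution in (23) gives
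$$0\le F_\beta(W)-F_*\le-\big(\tfrac14-o(1)\big)\mathcal K .$$
Thus $W=W_0$, and regularity forces $s_i=1/q$. This proves Theorem 2(a,b). The formula for $\beta_c$ in (4) follows because a non-constant maximizer exists at $\beta_c$.

### G. Critical field and number of groups as $p\to0$

By (16), the maximizing state has $1-a=pX$ and $b=p^2Y$ with bounded $X,Y\ge0$. Regularity gives $X-Y=j+O(p)$, where $j=1/p-q$. For such states,
$$t=p^2-p^3(X+2Y)+O(p^4),\qquad \iint S(W)=p^2\Big[X\ln\frac e{pX}+Y\ln\frac e{p^2Y}+o(1)\Big].$$
For $L=L_0+m$ with bounded $m$, it follows that
$$F_\beta=p(1-p)m+p^2\big[-X\ln X-Y\ln Y-Y-m(X+2Y)+o(1)\big]. \tag{25}$$

At the transition $m=O(p)$. At fixed $j$, the bracket is then maximal when $XY=e^{-3}$, where it equals $g(j)$. Setting $F_\beta=0$ gives (5).

The function $g$ is strictly concave, with $g'(j)=\frac12-\operatorname{arsinh}(e^{3/2}j/2)$. Its maximum over $j\in\theta+\mathbb Z$ is therefore attained in $[\theta_*-1,\theta_*]$. This is the rounding rule stated in the main text.

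For large fixed $m$, Theorem 2(a) still applies once $p$ is small enough, and (25) selects the smallest $X+2Y$. Its minimum is $\theta$ for $q=k$ and $2(1-\theta)$ for $q=k+1$, and other values of $q$ do worse. Hence $k+1$ groups prevail when $\theta>2/3$. This gives the second change in the number of groups for $2/3<\theta<\theta_*$.
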